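\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrt}{{\mathbb{R}^2}}
\newcommand{\z}{\mathscr{Z}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\ff}{\varphi}

\begin{document}

\title[Solitary waves of the Shrira equation]{A short existence proof for two dimensional solitary waves in shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Esfahani and Pastor that the generalized Shrira equation has solitary waves of every positive speed. The wave is found by maximizing a dilation-invariant quotient, and all the compactness comes from one estimate for high frequencies. The proof uses no interpolation spaces, extension operators, coverings or minimax theory. It also replaces the Ambrosetti--Rabinowitz condition by a sign condition at a single point. The variational characterization of the wave follows from the same quotient.
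\end{abstract}

\maketitle

\section{Introduction}

Long, weakly nonlinear disturbances of a boundary-layer shear flow are described, when they are nearly one-dimensional, by a two-dimensional analogue of the Benjamin--Ono equation (see \cite{PeSh}). With a general nonlinearity it reads
\begin{equation}\label{evol}
u_t-\h\Delta u+(f(u))_x=0,\qquad (x,y)\in\rrt,
\end{equation}
where $\h$ is the Hilbert transform in $x$, with symbol $-i\operatorname{sgn}\xi$. The case $f(u)=u^2$ is the Shrira equation.

A solitary wave of speed $c>0$ is a solution $u=\ff(x-ct,y)$ of finite energy. Its profile solves
\begin{equation}\label{profile}
-c\ff_x-\h\Delta\ff+(f(\ff))_x=0.
\end{equation}
To describe the energy space, write $\zeta=(\xi,\eta)$ for the Fourier variable and set
\[
B(u,v)=\int_\rrt\frac{|\zeta|^2}{|\xi|}\,\widehat u\,\overline{\widehat v}\,d\zeta,
\qquad
T(u)=B(u,u)=\|D_x^{1/2}u\|_{L^2}^2+\|D_x^{-1/2}u_y\|_{L^2}^2 .
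\]
Then $\z$ is the Hilbert space of real functions $u\in L^2(\rrt)$ with $T(u)<\infty$, normed by
\[
\|u\|_\z^2=c\|u\|_{L^2}^2+T(u).
\]
We call $\ff\in\z$ a solution of \eqref{profile} if
\begin{equation}\label{weak}
B(\ff,h)=\int_\rrt\big(f(\ff)-c\ff\big)h\qquad\text{for all }h\in\z .
\end{equation}
For $\psi\in C_0^\infty(\rrt)$ one has $\psi_x\in\z$ and $B(\ff,\psi_x)=\int\ff\,\h\Delta\psi$. Hence \eqref{weak} implies \eqref{profile} in the sense of distributions.

Preciado L\'opez and Soriano M\'endez \cite{PrSo} obtained solutions for power nonlinearities. The main theorem of Esfahani and Pastor \cite[Theorem 2.15]{EP} provides them for continuous subcritical nonlinearities of Ambrosetti--Rabinowitz type. These are the only proofs we know of, and they follow the same route. To localize the norm, whose weight is singular on the line $\xi=0$, they realize $\z$ as an interpolation space, build extension operators on rectangles, and sum local norms over a covering of the plane. This yields a compact embedding and a vanishing lemma, which are applied to a Palais--Smale sequence supplied by the mountain pass theorem.

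Our purpose is to prove the theorem of \cite{EP} without these tools. We use two properties of the weight $|\zeta|^2/|\xi|$. First,
\begin{equation}\label{key}
\frac{|\zeta|^2}{|\xi|}\geq|\zeta| .
\end{equation}
Thus $\z\subset H^{1/2}(\rrt)$, high frequencies are uniformly small, and the norm never has to be localized. Second, the weight is homogeneous of degree one. If $F(s)=\int_0^sf$, the quotient
\begin{equation}\label{quotient}
\frac{1}{T(u)^2}\int_\rrt\Big(F(u)-\frac c2u^2\Big)
\end{equation}
is therefore invariant under dilations, whatever $f$ may be. We show that it has a maximizer, and that a dilate of the maximizer solves \eqref{weak}. This removes the mountain pass theorem and the Palais--Smale sequences, and with them the need for the Ambrosetti--Rabinowitz condition. Beyond basic integration theory, we use only Plancherel's theorem, the Hausdorff--Young inequality and weak compactness in Hilbert space.

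The variational ideas are classical. Comparing the two terms of \eqref{quotient} and removing the multiplier by a dilation is the method of Coleman, Glaser and Martin \cite{CGM} and of Berestycki and Lions \cite{BeLi} for $-\Delta u=g(u)$; see \cite{Al} for an unconstrained variant. The closest model for our argument is the work of Brezis and Lieb \cite{BL84}, where translations take the place of symmetrization. Lemma \ref{compact}(ii) is a form of Lieb's translation lemma \cite{Li1}, and proving such a lemma by a frequency cut-off is an idea found in \cite{BFV}. Lemma \ref{split}, and its use to produce a maximizer, follow \cite{BL83,Li2}. Frequencies are also cut off in \cite{EP,PrSo}, after the extension operator has been applied. Our contribution is to observe that \eqref{key} and homogeneity bring \eqref{profile} within reach of these ideas, in a form where each can be proved in a few lines. No result of the papers just cited is assumed.

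Section \ref{sec2} has three parts. The first treats the embeddings of $\z$, and the second proves the existence theorem. The third, which is not needed for existence, shows that our solution lies at the mountain pass level and recovers the ground states of \cite{EP}. For regularity and decay, which we do not discuss, see \cite[Section 3]{EP}.

\medskip
\noindent{\bf Notation.} We write $z=(x,y)$ and $\widehat u(\zeta)=\frac1{2\pi}\int e^{-iz\cdot\zeta}u(z)\,dz$. With this normalization the Hausdorff--Young inequality reads $\|u\|_{L^p}\leq\|\widehat u\|_{L^{p'}}$, where $p\geq2$ and $1/p+1/p'=1$. Norms and integrals are over $\rrt$ unless a set is indicated. The constants $C$ depend only on $c$, $p$ and $f$. For $\lambda>0$ we put $(\delta_\lambda u)(z)=u(z/\lambda)$, so that
\begin{equation}\label{scaling}
T(\delta_\lambda u)=\lambda T(u),\qquad \|\delta_\lambda u\|_{L^q}^q=\lambda^2\|u\|_{L^q}^q .
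\end{equation}

\section{Existence of Solitary Waves}\label{sec2}

Throughout this section $c>0$ and $p\in(2,4)$ are fixed.

\subsection{A high-frequency estimate and embeddings}

For $R\geq0$ define $P_R$ by $\widehat{P_Ru}=\mathbf 1_{\{|\zeta|<R\}}\widehat u$. In particular $P_0=0$.

\begin{lemma}[Embedding]\label{embed}
There are finite numbers $\varepsilon(R)$, $R\geq0$, tending to $0$ as $R\to\infty$, such that
\begin{equation}\label{tail}
\|u-P_Ru\|_{L^p}\leq\varepsilon(R)\|u\|_\z\qquad\text{for all }u\in\z .
\end{equation}
Consequently $\z\hookrightarrow L^p$, and
\begin{equation}\label{GN}
\|u\|_{L^p}^p\leq C\|u\|_{L^2}^{4-p}\qquad\text{whenever }T(u)=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $1/r=1/2-1/p$, so that $1/p'=1/r+1/2$. By the inequalities of Hausdorff--Young and H\"older,
\[
\|u-P_Ru\|_{L^p}\leq\|\widehat u\|_{L^{p'}(|\zeta|\geq R)}
\leq\big\|(c+|\zeta|)^{-1/2}\big\|_{L^r(|\zeta|\geq R)}\,
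\big\|(c+|\zeta|)^{1/2}\widehat u\big\|_{L^2}.
\]
The last factor is at most $\|u\|_\z$, by \eqref{key}. Call the other factor $\varepsilon(R)$. Since $p<4$ we have $r>4$, so $\varepsilon(R)$ is finite and tends to $0$.

The case $R=0$ is the embedding. Applied to $\delta_\lambda u$ with $T(u)=1$, it gives $\lambda^2\|u\|_{L^p}^p\leq C(\lambda+c\lambda^2\|u\|_{L^2}^2)^{p/2}$. The choice $\lambda=\|u\|_{L^2}^{-2}$ yields \eqref{GN}.
\end{proof}

\begin{lemma}[Compactness]\label{compact}
Let $\{u_n\}$ be bounded in $\z$.
\begin{enumerate}
\item[(i)] If $u_n\rightharpoonup u$ in $\z$, then $u_n\to u$ in $L^p(D)$, and hence in $L^2(D)$, for every disc $D$.
\item[(ii)] If $\inf_n\|u_n\|_{L^p}>0$, there are points $z_n$ such that a subsequence of $u_n(\cdot+z_n)$ has a nonzero weak limit in $\z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fourier inversion and the Cauchy--Schwarz inequality give $|P_Rv(z)|\leq R\|v\|_{L^2}$ for every $z$. In particular $v\mapsto P_Rv(z)$ is a bounded linear functional on $\z$.

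(i) It follows that $P_R(u_n-u)\to0$ pointwise and boundedly, and thus in $L^p(D)$. By \eqref{tail},
\[
\limsup_{n\to\infty}\|u_n-u\|_{L^p(D)}\leq\varepsilon(R)\sup_n\|u_n-u\|_\z .
\]
Now let $R\to\infty$.

(ii) By \eqref{tail} we can fix $R$ with $\inf_n\|P_Ru_n\|_{L^p}>0$. Since
\[
\|P_Ru_n\|_{L^p}^p\leq\|P_Ru_n\|_{L^\infty}^{p-2}\|u_n\|_{L^2}^2,
\]
there are points $z_n$ with $\inf_n|P_Ru_n(z_n)|>0$. A subsequence of $u_n(\cdot+z_n)$ has a weak limit $u$, and along it $P_Ru(0)=\lim P_Ru_n(z_n)\neq0$.
\end{proof}

\subsection{Existence by maximization}

The hypotheses of \cite{EP} are as follows.
\begin{enumerate}
\item[(A$_1$)] $f\in C(\rr)$ and $f(0)=0$.
\item[(A$_2$)] $|f(s)|\leq C(|s|+|s|^{p-1})$, and $f(s)/s\to0$ as $s\to0$.
\item[(A$_3$)] For some $\mu>2$, one has $0<\mu F(s)\leq sf(s)$ for all $s\neq0$.
\item[(A$_4$)] For some $\omega\in\z$, one has $\lambda^{-2}F(\lambda\omega)\to+\infty$ as $\lambda\to+\infty$.
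\end{enumerate}
In place of the last two we need only the condition of Berestycki and Lions \cite{BeLi}:
\begin{enumerate}
\item[(BL)] $F(s_0)>\frac c2s_0^2$ for some $s_0\in\rr$.
\end{enumerate}
Under (A$_3$) the function $s^{-\mu}F(s)$ is positive and nondecreasing on $(0,\infty)$, so $F(s)\geq F(1)s^\mu$ for $s\geq1$. Thus (A$_3$) implies (BL) for every $c>0$.

Assume (A$_1$) and (A$_2$) from now on, and put
\[
G(s)=F(s)-\frac c2s^2,\qquad V(u)=\int_\rrt G(u).
\]
Condition (A$_2$) gives $|f(s)|\leq\frac c2|s|+C|s|^{p-1}$, whence
\begin{equation}\label{growth}
|G'(s)|\leq C(|s|+|s|^{p-1}),\qquad G(s)\leq C|s|^p-\frac c4s^2 .
\end{equation}

\begin{lemma}[Splitting]\label{split}
The functional $V$ is continuous on $L^2\cap L^p$. If $u_n\rightharpoonup u$ in $\z$, then $V(u_n)-V(u_n-u)\to V(u)$.
\end{lemma}

\begin{proof}
For measurable $E\subset\rrt$ let $N_E(v)=\|v\|_{L^2(E)}+\|v\|_{L^p(E)}$. Let $v,w$ lie in a fixed ball of $L^2\cap L^p$, and put $m=|v|+|w|$. By \eqref{growth} and H\"older's inequality,
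\[
\int_E|G(v)-G(w)|\leq C\int_E(m+m^{p-1})|v-w|\leq K\,N_E(v-w),
\]
with $K$ independent of $v$, $w$ and $E$. This proves continuity.

Now let $r_n=u_n-u$ and let $D$ be a disc. Apply the estimate on $D$ to the pairs $(u_n,u)$ and $(r_n,0)$, and outside $D$ to the pairs $(u_n,r_n)$ and $(u,0)$. The result is
\[
|V(u_n)-V(r_n)-V(u)|\leq2K\,N_D(r_n)+2K\,N_{\rrt\setminus D}(u).
\]
The first term tends to $0$ by Lemma \ref{compact}(i), and the second is arbitrarily small for large $D$.
\end{proof}

We come to the main result.

\begin{theorem}[Existence]\label{existence}
Let $c>0$ and assume {\rm(A$_1$)}, {\rm(A$_2$)} and {\rm(BL)}. Then \eqref{profile} has a nontrivial solution $\ff\in\z$. In particular, under {\rm(A$_1$)--(A$_4$)} it has one for every $c>0$.
\end{theorem}

\begin{proof}
Let
\begin{equation}\label{M}
M=\sup_{u\in\z\setminus\{0\}}\frac{V(u)}{T(u)^2}.
\end{equation}
The quotient is invariant under translations. It is also invariant under dilations, by \eqref{scaling} and the identity $V(\delta_\lambda u)=\lambda^2V(u)$. So the supremum may be taken over functions with $T(u)=1$.

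\medskip
\noindent{\bf Step 1.} $0<M<\infty$.

By (BL), $V(s_0\mathbf 1_D)>0$ for any disc $D$. By continuity, $V(v)>0$ for some $v\in C_0^\infty(\rrt)$. For $\tau>0$ the function
\[
w(x,y)=v(x,y)-\tau v(\tau x,y)=\partial_x\int_{\tau x}^xv(s,y)\,ds
\]
is the $x$-derivative of a test function, so it belongs to $\z$. Moreover $\|w-v\|_{L^q}=\tau^{1-1/q}\|v\|_{L^q}$ for $q=2,p$. Hence $V(w)>0$ for small $\tau$, and $M>0$.

If $T(u)=1$, then \eqref{growth} and \eqref{GN} give
\begin{equation}\label{upper}
V(u)\leq C\|u\|_{L^2}^{4-p}-\frac c4\|u\|_{L^2}^2 .
\end{equation}
Since $0<4-p<2$, the right-hand side is bounded above. Thus $M<\infty$.

\medskip
\noindent{\bf Step 2.} The supremum is attained.

Choose $u_n$ with $T(u_n)=1$ and $M/2\leq V(u_n)\to M$. The right-hand side of \eqref{upper} is negative for large $\|u\|_{L^2}$, so $\{u_n\}$ is bounded in $\z$. Also $C\|u_n\|_{L^p}^p\geq V(u_n)\geq M/2$, by \eqref{growth}. By Lemma \ref{compact}(ii) we may translate and pass to a subsequence so that $u_n\rightharpoonup u\neq0$.

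Put $a=T(u)>0$. Then $T(u_n-u)=1-2B(u_n,u)+a\to1-a$, and in particular $a\leq1$. Lemma \ref{split} and the bound $V(u_n-u)\leq MT(u_n-u)^2$ give
\[
V(u)\geq M-M(1-a)^2=Ma(2-a)\geq Ma^2 .
\]
Hence $u$ is a maximizer.

\medskip
\noindent{\bf Step 3.} A dilate of $u$ solves the equation.

Choose $\lambda$ so that $\ff=\delta_\lambda u$ satisfies $T(\ff)=1/(4M)$. Then $\ff$ is again a maximizer. For $h\in\z$, the function
\[
t\mapsto MT(\ff+th)^2-V(\ff+th)
\]
is therefore nonnegative and vanishes at $t=0$. It is differentiable, by \eqref{growth} and dominated convergence. Its derivative at $0$ must vanish, that is,
\[
4MT(\ff)B(\ff,h)=\int_\rrt\big(f(\ff)-c\ff\big)h .
\]
Since $4MT(\ff)=1$, this is \eqref{weak}.
\end{proof}

\begin{remark}
Condition (BL) is strictly weaker than (A$_3$). The nonlinearity $f(s)=s^2$, treated in \cite{PrSo}, violates (A$_3$) because $F(s)<0$ for $s<0$, but it satisfies (BL) for every $c>0$. Theorem \ref{existence} also covers the asymptotically linear function $f(s)=s^3/(1+s^2)$ when $0<c<1$.
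\end{remark}

\subsection{The mountain pass level and ground states}

The action associated with \eqref{weak} is
\[
S(u)=\frac12\|u\|_\z^2-\int_\rrt F(u)=\frac12T(u)-V(u),
\]
and a ground state is a nontrivial solution of least action. The construction in \cite{EP} takes place at the level
\[
d=\inf_{\gamma\in\Gamma}\max_{0\leq t\leq1}S(\gamma(t)),\qquad
\Gamma=\{\gamma\in C([0,1];\z):\ \gamma(0)=0,\ S(\gamma(1))<0\}.
\]
Ground states are found in \cite[Theorem 2.20]{EP} as minimizers of $S$ on the Nehari set
\[
\mathcal N=\Big\{v\in\z\setminus\{0\}:\ \|v\|_\z^2=\int_\rrt vf(v)\Big\},
\]
under an additional hypothesis which implies the following one:
\begin{enumerate}
\item[(N)] For each $v\in\z$, the function $t\mapsto t^{-1}\int vf(tv)$ is nondecreasing on $(0,\infty)$.
\end{enumerate}
Both descriptions can be read off from \eqref{M}. The path of dilations used below is borrowed from Jeanjean and Tanaka \cite{JT}.

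\begin{theorem}[Variational characterization]
The solution $\ff$ constructed in Theorem \ref{existence} satisfies $S(\ff)=d=1/(16M)$. If {\rm(N)} holds, then $\ff$ minimizes $S$ on $\mathcal N$ and is a ground state.
\end{theorem}

\begin{proof}
Since $T(\ff)=1/(4M)$ and $V(\ff)=MT(\ff)^2$, we have
\[
S(\delta_\lambda\ff)=\frac{2\lambda-\lambda^2}{16M}\leq\frac1{16M}=S(\ff).
\]
Let $\gamma(t)=\delta_{3t}\ff$ for $t>0$ and $\gamma(0)=0$. This path is continuous at $0$ by \eqref{scaling}. It is continuous elsewhere because dilations act continuously on $L^2$ and the weight in $T$ is homogeneous. Hence $\gamma\in\Gamma$ and $d\leq S(\ff)$.

By \eqref{M}, $S\geq\frac12T-MT^2$ on $\z$. Thus $S\geq1/(16M)$ on the set $\Sigma=\{T=1/(4M)\}$, while $S(v)<0$ forces $T(v)>1/(2M)$. Every path in $\Gamma$ therefore meets $\Sigma$, and $d\geq1/(16M)$.

Finally, assume (N) and let $v\in\mathcal N$. The derivative
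\[
\frac d{dt}S(tv)=t\Big(\|v\|_\z^2-t^{-1}\int_\rrt vf(tv)\Big)
\]
is nonnegative for $0<t<1$ and nonpositive for $t>1$. Since the ray through $v$ meets $\Sigma$, we get $S(v)=\max_{t>0}S(tv)\geq1/(16M)=S(\ff)$. All nontrivial solutions, including $\ff$, belong to $\mathcal N$, so $\ff$ is a ground state.
\end{proof}

\end{document}
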